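\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\begin{document}

\title{\sc A Complete Classification of Local Deformations of Energy-Dependent Spectral Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are given for a scalar spectral problem of order $N\geq3$, with general polynomial potentials of prescribed degrees, to admit a nontrivial local Lax deformation. For $N\geq5$ exactly $4N-5$ sets of degrees carry deformations which are regular at constant potentials. Their quasiclassical limits deform the associated algebraic curves, for which the Lenard criterion of Konopelchenko, Mart\'{\i}nez Alonso and Medina gives seven sets. Exactly $(N-2)(N-3)/2$ further sets carry only singular deformations. In each case all the deformations are determined modulo trivial ones.
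\end{abstract}

\section{Introduction}

The algebraic curves
\begin{equation}\label{curve}
F(p,k):=p^N-\sum_{n=1}^Nu_n(k)p^{N-n}=0,\qquad u_n=\sum_{j=0}^{d_n}u_{nj}k^j,
\end{equation}
with independent dynamical coefficients $u_{nj}$, are the characteristic curves of the energy-dependent spectral problems
\begin{equation}\label{esp}
L\psi:=\Big(\partial^N-\sum_{n=1}^Nu_n(k)\partial^{N-n}\Big)\psi=0,\qquad \partial:=\partial_x .
\end{equation}
Deformations of \eqref{curve} under which the branches $p_i(k)$ obey conservation laws
\begin{equation}\label{hyd}
\partial_tp_i=\partial_xQ(p_i,k),\qquad Q\in\C[p,k],
\end{equation}
were studied in \cite{KK,KM,KKMM}. Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KMM} classified the degrees $d=(d_1,\dots,d_N)$ which satisfy a sufficient condition for consistency derived from a Lenard relation. They found twelve sets for $N=3$, eight for $N=4$ and seven for each $N\geq5$. They also presented the flows \eqref{hyd} as quasiclassical limits of the compatibility conditions between \eqref{esp} and
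\begin{equation}\label{A}
\partial_t\psi=A\psi,\qquad A=\sum_{r=0}^{N-1}a_r(k)\partial^r,\quad a_r\mbox{ polynomial in }k.
\end{equation}
Their criterion is only sufficient and concerns only the limit, so it does not decide for which degrees such Lax flows exist.

Many examples are known. For $N=2$ there are hierarchies of arbitrarily high degree \cite{MA,AF}. Antonowicz, Fordy and Liu \cite{AFL} obtained four hierarchies for $N=3$ with $u_1=0$. Problems linear in $k$ are related to the rational reductions of the KP hierarchy \cite{Kr95} and to its modified and Dym versions \cite{KO}. A classification of a similar kind for difference operators was recently given by Carpentier \cite{Ca}.

Here we settle the question for all $N\geq3$. A \emph{local function} is a holomorphic function of finitely many of the $u_{nj}$ and their $x$-derivatives, on a domain which may be shrunk at will. It is \emph{regular} if its domain contains a constant jet, that is, a point at which all the derivatives vanish. An operator \eqref{A} with local coefficients is a \emph{deformation} if its compatibility condition with \eqref{esp} satisfies $\deg\partial_tu_n\leq d_n$ for all $n$. A deformation is \emph{trivial} if $A=\alpha\partial+\beta(k)$ with $\alpha$ independent of $k$. Such an operator only changes the variable $x$ and rescales $\psi$.

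Write $0^a$ and $1^b$ for strings of $a$ zeros and $b$ ones. Let $\cR_N$ consist of the $4N-5$ vectors of length $N$ of the forms
\begin{equation}\label{R}
(0^a,1^b),\quad(0^a,1^b,0),\quad(0^a,1^b,0,0),\quad(0^a,1,0,1^b),\qquad a\geq0,\ b\geq1,
\end{equation}
together with, for $N=3$ and $N=4$ respectively,
\begin{equation}\label{spor}
(0,1,2),\ (1,1,2),\ (1,2,1),\ (1,2,2),\ (1,2,3),\ (0,2,3)\qquad\mbox{and}\qquad(0,1,1,2).
\end{equation}
Let $\cS_N$ consist of the $(N-2)(N-3)/2$ vectors of length $N$ of the form
\begin{equation}\label{S}
(0^a,1^b,0,1^c),\qquad a\geq0,\ b\geq2,\ c\geq1 .
\end{equation}
For $d\neq0$ we prove the following.
\begin{itemize}
\item \emph{A nontrivial regular deformation exists if and only if $d\in\cR_N$.}
\item \emph{A nontrivial local deformation exists if and only if $d\in\cR_N\cup\cS_N$.}
\end{itemize}
In these cases the deformations form an infinite hierarchy, which is parametrized explicitly and commutes modulo trivial flows.

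The set $\cR_N$ strictly contains the list of \cite{KMM} for every $N\geq3$, and each of its hierarchies has a nontrivial limit \eqref{hyd}. The threshold observed in \cite{KMM}, that no $d_n\geq2$ occurs for $N\geq5$, turns out to hold for all local flows. On the other hand, the curves with $d=(0^a,1^b,0^c)$, $c\geq3$, carry flows \eqref{hyd} which are not limits of any deformation of \eqref{esp}. The regular flows come from known constructions, adapted below. What is new, to our knowledge, is the exhaustiveness of the lists, the determination of all the flows, and the singular families \eqref{S}.

Section 2 shows that a deformation is determined, up to a trivial one, by constants attached to $k=\infty$. Section 3 proves that the above conditions are necessary, and Section 4 constructs the hierarchies.

\section{Deformations of spectral problems}

Throughout, $N\geq3$, $d\neq0$, $d_0:=0$ and $u_0:=-1$. Let $W$ be the space of polynomials $\sum_{n=1}^N w_n(k)p^{N-n}$ with $\deg w_n\leq d_n$, so that $F=p^N-u$ with $u\in W$. We always take $u$ generic. Operators are written with their coefficients on the left and identified with polynomials in $p$. The total derivative of a coefficient is denoted by $D$, and congruences between operators refer to right division.

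Let $JA$ be the remainder of $LA$ modulo $L$. It depends only on $A$ modulo $L$. The compatibility condition of \eqref{esp} and \eqref{A} is $\partial_tu=JA$, so $A$ is a deformation precisely when $JA$ takes values in $W$.

If $A$ is regular, let $Q(p,k)$ be its value at the constant jet $u$. Substituting $u(\epsilon x)$ and expanding in $\epsilon$ gives $JA=\epsilon\,\cV u_x+O(\epsilon^2)$, where
\begin{equation}\label{V}
\cV w:=F_p\,\partial_wQ+Q_p\,w\quad\mbox{mod }F,
\end{equation}
and $\partial_w$ is the derivative with respect to $u$ in the direction $w\in W$. Since $\partial_wp_i=w(p_i)/F_p(p_i)$, we have
\begin{equation}\label{V2}
(\cV w)(p_i)/F_p(p_i)=\partial_w[Q(p_i)].
\end{equation}
Thus the quasiclassical limit $\partial_tu=\cV u_x$ is the system \eqref{hyd}.

Let $\bar d$ be the least concave majorant of $n\mapsto d_n$, $0\leq n\leq N$, and put $s_i:=\bar d_i-\bar d_{i-1}$. Then $\bar d_n>0$ for $0<n<N$, and concavity gives
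\begin{equation}\label{tan}
\bar d_{i-1}+(n+1-i)s_i\geq\bar d_n\qquad\mbox{for all }i,n.
\end{equation}
By Newton's theorem \cite{Wa} the branches are Laurent series in $1/z$, where $k=z^{l_0}$, and their degrees in $k$ are $\deg p_i=s_i$. For generic $u$ their leading terms are distinct. Hence $\deg(p_i-p_j)=\max(s_i,s_j)$ for $i\neq j$, and \eqref{tan} yields
\begin{equation}\label{deg}
\deg F_p(p_i)=\bar d_{i-1}+(N-i)s_i,\qquad \deg\big(w(p_i)/F_p(p_i)\big)\leq s_i\quad(w\in W).
\end{equation}

\begin{lem}\label{l1}
Let $q\in\C[p,k]$ have degree less than $N$ in $p$, and suppose that $\deg q(p_i)\leq\max(s_i,0)$ for all $i$. Then $q=\alpha p+\beta(k)$ with $\alpha\in\C$ and $\deg\beta\leq\max(s_N,0)$.
\end{lem}

\begin{proof}
If $q$ has degree $r\geq1$ in $p$, its leading coefficient is the divided difference
\[
\sum_{i\leq r+1}q(p_i)\Big/\prod_{j\leq r+1,\,j\neq i}(p_i-p_j).
\]
The $i$-th denominator has degree $\bar d_{i-1}+(r+1-i)s_i$. By \eqref{tan} this is at least $\bar d_r$ and at least $s_i+\bar d_{r-1}$. The leading coefficient is therefore a nonzero polynomial of degree at most $\max(-\bar d_r,-\bar d_{r-1})$. This forces $r=1$ and a constant coefficient. The bound on $\beta$ follows by evaluating at $p_N$.
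\end{proof}

Let $\delta:=\max d_n$, let $\nu$ be the least index with $d_\nu=\delta$, and put $m:=N-\nu$. Then $s_i>0$ exactly for $i\leq\nu$. Let $\cP$ be the ring of polynomials in the derivatives of the $u_{nj}$ with coefficients algebraic in $u$. The operator $L$ has two kinds of formal right factors.

For $i\leq\nu$ the WKB recursion gives $L=M_i(\partial-P_i)$, where $P_i\in\cP((1/z))$ has the same leading term as $p_i$. The recursion is solvable because this leading term is a simple root of the leading equation, while each derivative costs a factor $k^{-s_i}$.

If $m>0$, the coefficient of $k^\delta$ in $L$ has order $m$. Euclidean division by it, order by order in $1/k$, gives $L=L_+L_-$. Here $L_+=-k^\delta(u_{\nu\delta}+O(1/k))$, and $L_-$ is monic of order $m$ with coefficients in $\cP[[1/k]]$. Comparing the terms of order less than $m$ we find
\begin{equation}\label{Lm}
L_-=\partial^m+k^{-h}\big(Y+O(1/k)\big),\qquad h:=\delta-\max_{n>\nu}d_n,\qquad
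Y:=\sum_{n>\nu,\ d_n=\delta-h}\frac{u_{n,d_n}}{u_{\nu\delta}}\,\partial^{N-n}.
\end{equation}
At constant jets $P_i=p_i$ and $L_-=\prod_{i>\nu}(p-p_i)$.

Let $Q_i$ and $A_-$ be the remainders of a deformation $A$ modulo $\partial-P_i$ and $L_-$. If $L=M\Lambda$ is one of the above factorizations, then $L_t+LA\equiv0$ mod $L$ implies $M(\Lambda_t+\Lambda A)\equiv0$ mod $\Lambda$. The operator $M$ is injective on remainders, since to leading order it multiplies them by $F_p(p_i)$ or by $-u_{\nu\delta}k^\delta$. Consequently
\begin{equation}\label{split}
\partial_tP_i=DQ_i,\qquad\qquad\partial_tL_-+L_-A_-\equiv0\quad\mbox{mod }L_- .
\end{equation}

\begin{pro}\label{p1}
For every local deformation there are $g_i\in\C[z]$ and $g_-\in\C[k]$ such that
\begin{equation}\label{pp}
Q_i=g_i(z)+O(k^{s_i}),\qquad A_-=g_-(k)+O(1).
\end{equation}
\end{pro}

\begin{proof}
The first assertion follows from $DQ_i=\partial_tP_i=O(k^{s_i})$. For the second, let the \emph{jet order} of a function or operator be the highest order of a derivative of $u$ on which its coefficients depend. Put $\Lambda:=L_-|_{k=\infty}$, and let $C$ be an operator of order less than $m$. The Leibniz rule gives two facts about remainders modulo $\Lambda$.
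\begin{itemize}
\item[(i)] If $C$ has a nonconstant coefficient, the remainder of $\Lambda C$ is $D^mC$ plus terms of lower jet order. Its jet order is at least $m$.
\item[(ii)] If $C$ has constant coefficients and order $\rho\geq1$, the remainder of $[Y,C]$ is a nonzero multiple of $D^\rho Y$ plus terms of lower jet order. Its jet order is exactly $\rho<m$.
\end{itemize}
Suppose the assertion fails. After subtracting an element of $\C[k]$ we have $A_-=\sum_{j\leq\gamma}C_jk^j$, where $\gamma\geq1$ and $C_\gamma$ is not a constant scalar. By \eqref{Lm} and \eqref{split}, the remainder of $L_-A_-$ modulo $L_-$ is $O(k^{-h})$.

If $h=0$, then $\Lambda C_\gamma\equiv0$. By (i), $C_\gamma$ has constant coefficients, so $[Y,C_\gamma]\equiv0$, contrary to (ii). If $h\geq1$, then $\Lambda=\partial^m$, and (i) shows that $C_\gamma,\dots,C_{\gamma-h+1}$ have constant coefficients. The coefficient of $k^{\gamma-h}$ then gives $\Lambda C_{\gamma-h}+[Y,C_\gamma]\equiv0$. The first remainder is zero or has jet order at least $m$, and the second has jet order between $1$ and $m-1$. This is impossible.
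\end{proof}

As in \cite{KMM}, let $\sigma_0$ be the permutation defined by $p_i(\epsilon_0z)=p_{\sigma_0(i)}(z)$, where $\epsilon_0$ is a primitive $l_0$-th root of unity. We may take $g_i(\epsilon_0z)=g_{\sigma_0(i)}(z)$ in \eqref{pp}. Let $\Gamma$ be the space of tuples $(g_1,\dots,g_\nu,g_-)$ with this symmetry, where $g_i$ is taken modulo $O(k^{s_i})$, $g_-$ modulo constants, and the whole tuple modulo $(f,\dots,f)$ with $f\in\C[k]$. The entry $g_-$ is omitted if $m=0$. We call the class $[A]\in\Gamma$ defined by \eqref{pp} the \emph{principal part} of $A$.

The space $\Gamma$ is infinite-dimensional. Indeed, one may take $g_-=0$ and let $g_i$ be $k^j$ times the leading term of $p_i$ at a fixed $u$, for any $j\geq1$.

Call a function \emph{tame} if it is a quotient of elements of $\cP$ whose denominator does not vanish at generic constant jets.

\begin{pro}\label{p2}
Every local deformation has the form $A=A'+\alpha\partial+\beta(k)$, where $\alpha$ is independent of $k$ and $A'$ has tame coefficients. The following are equivalent: $A$ is trivial; the value of $A'$ at a generic constant jet has the form $\alpha p+\beta(k)$; $[A]=0$.
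\end{pro}

\begin{proof}
Obtain $A'$ by deleting from $A$ the monomials $\partial$ and $k^j$, $j\leq\max(s_N,0)$. These contribute only to the error terms of \eqref{pp}. Hence \eqref{pp} is a finite linear algebraic system for the coefficients of $A'$, with matrix over $\cP$ and constant right-hand side. By Lemma \ref{l1} the matrix is injective at generic constant jets. Cramer's rule shows that $A'$ is tame.

The first condition clearly implies the second. The second implies the third, by evaluating \eqref{pp} at that jet. If $[A]=0$, subtracting an element of $\C[k]$ makes the linear system homogeneous. Then $A'=0$, and $A$ is trivial.
\end{proof}

\section{Necessary conditions on the degrees}

We first remove the possible singularities of $\alpha$ and $\beta$. Write
\[
L=L_0-\sum_{l=1}^\delta k^lL_l,\qquad L_l=\sum_jw_{lj}\partial^j,\qquad w_{lj}:=u_{N-j,l},
\]
and let $m_l$ be the order of $L_l$. A \emph{hole} is a pair $(l,j)$ with $0\leq j<m_l$ such that $\partial^j$ is missing from $L_l$. For $\alpha$ and $\beta$ independent of $k$,
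\[
J(\alpha\partial+\beta)=L(\alpha\partial+\beta)-(\alpha\partial+\beta+ND\alpha)L .
\]
This can leave $W$ only at the holes, where its coefficients are $-G_{lj}$, with
\begin{equation}\label{G}
G_{lj}(\alpha,\beta):=\sum_{i>j}w_{li}\left[\binom ijD^{i-j}\beta+\binom i{j-1}D^{i-j+1}\alpha\right].
\end{equation}
Call $d$ \emph{exceptional} if it has exactly one hole $(l,j)$ and $1\leq j\leq m_l-2$. Put also $\mu:=\min_{1\leq n\leq N}(d_n-d_{n-1})$.

\begin{lem}\label{l2}
If a vector $y$ of local functions satisfies $Dy=\mathsf My+\mathsf X$ with tame $\mathsf M$ and $\mathsf X$, then $y$ continues analytically to a neighbourhood of a generic constant jet.
\end{lem}

\begin{proof}
Let $\partial_s:=\partial/\partial(D^su_{nj})$. We have $\partial_s=[\partial_{s+1},D]$, and $\partial_sy=0$ for large $s$. Descending induction gives $\partial_sy=\mathsf M_sy+\mathsf X_s$ with tame coefficients, for all $s\geq0$ and all $n,j$. So $y$ solves a linear Pfaffian system and continues along any path avoiding its poles. For fixed generic $u$, the poles lie on a hypersurface in the space of derivatives which misses the origin.
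\end{proof}

\begin{pro}\label{p3}
If $d$ is not exceptional, every local deformation becomes regular after subtracting a trivial deformation and continuing analytically. For any $d$, a nontrivial local deformation gives rise to a polynomial $Q$, holomorphic in $u$ and not of the form $\alpha p+\beta(k)$, such that
\begin{equation}\label{weak}
\cV W\subset W+\C F_p .
\end{equation}
\end{pro}

\begin{proof}
Write $A=A'+\alpha\partial+\sum_l\beta_lk^l$ as in Proposition \ref{p2}. The coefficient of $\partial^{N-n}$ in $J(\beta_lk^l)$ is
\[
-k^l\sum_{i<n}\binom{N-i}{n-i}u_i\,D^{n-i}\beta_l .
\]
For $1\leq l\leq\mu$ the term $\beta_lk^l$ is itself a deformation, and we discard it. For any other $l\geq1$, let $n$ be the least index with $d_n<d_{n-1}+l$, so that $d_0<\dots<d_{n-1}$. The coefficient of $k^{d_{n-1}+l}\partial^{N-n}$ in $JA$ must vanish. This expresses $D\beta_l$ linearly, with tame coefficients, through derivatives of the $\beta_{l'}$ with $l'>l$. Hence the $\beta_l$, $l\geq1$, satisfy a system as in Lemma \ref{l2}.

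If there are no holes, we discard $\alpha\partial+\beta_0$. Otherwise each hole gives an equation which prescribes $G_{lj}(\alpha,\beta_0)$. Its highest derivatives occur in the combination
\[
D^r\beta_0+\theta D^{r+1}\alpha,\qquad r:=m_l-j,\qquad\theta:=j/(m_l-j+1).
\]
If two holes have different values of $\theta$, we differentiate to equalize $r$ and solve for $D^r\beta_0$ and $D^{r+1}\alpha$.

If all holes have the same $\theta$, they belong to different values of $l$. Put $\gamma:=\beta_0+\theta D\alpha$. When $j=0$ or $j=m_l-1$, the expression $G_{lj}$ involves $\gamma$ only. When $1\leq j\leq m_l-2$, its highest derivatives occur as $D^r\gamma+\lambda D^r\alpha$, where $\lambda$ is a nonzero numerical multiple of $w_{l,m_l-1}/w_{l,m_l}$. If all holes are of the first kind, we subtract the trivial deformation $\alpha\partial+\beta_0-\gamma$ and solve for $D^r\gamma$. If one is of the second kind and $d$ is not exceptional, there is another hole with a different $\lambda$, possibly zero. After equalizing $r$ we solve for $D^r\gamma$ and $D^r\alpha$.

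In all these cases Lemma \ref{l2} applies to the vector of the remaining unknowns and their lower derivatives. We obtain a regular deformation, for which $\cV W\subset W$.

If $d$ is exceptional, we continue only $A-\alpha\partial-\beta_0$. Its image under $J$ leaves $W$ at most at the hole, so $\cV W\subset W+\C k^lp^j$. This space equals $W+\C F_p$, because $F_p$ belongs to it and has the nonzero coefficient $-(j+1)w_{l,j+1}$ at the hole. Finally, $Q$ is not of the form $\alpha p+\beta(k)$ by Proposition \ref{p2}.
\end{proof}

We now study \eqref{weak} on the set of ramification points
\[
Z:=\{(p,k):F=F_p=0\}.
\]
For generic $u$ the following hold.
\begin{itemize}
\item $F$ is irreducible, by Bertini's theorem.
\item $Z$ is reduced, by Sard's theorem, since varying $u_{N0}$ and $u_{N-1,0}$ makes $(F,F_p)$ a submersion. Thus $F_kF_{pp}\neq0$ on $Z$, and $|Z|$ is the degree of the discriminant, $2\sum_{n=1}^{N-1}\bar d_n$.
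\item $p\neq0$ on $Z$, since $u_N$ and $u_{N-1}$ are coprime. Moreover $p$ takes at least two values on $Z$. Indeed, a general member of the form $F_0(p)-kp^m$ has simple ramification points with different $p$, and these persist under perturbation.
\end{itemize}
An element of $W$ which vanishes on $Z$ is congruent to $F_pq$ modulo $F$, and by \eqref{deg} Lemma \ref{l1} applies to $q$. Hence the kernel of the restriction $W\to\C^Z$ has the basis
\begin{equation}\label{ker}
E:=pF_p-NF=\sum_nnu_np^{N-n},\qquad k^jF_p\quad(0\leq j\leq\mu).
\end{equation}
By \eqref{V}, $\cV$ acts on $Z$ as multiplication by $v:=Q_p|_Z$.

\begin{lem}\label{l3}
If \eqref{weak} holds and $v$ is constant on $Z$ for all $u$ in an open set, then $Q=\alpha p+\beta(k)$.
\end{lem}

\begin{proof}
Subtracting $\alpha(u)p$ from $Q$ changes $\cV w$ by $\alpha w+(\partial_w\alpha)E\in W$, so we may assume $v=0$. Then $\cV w\in W+\C F_p$ vanishes on $Z$. By \eqref{ker} and \eqref{V2},
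\[
\mathrm d\big(Q(p_i)-Q(p_j)\big)=(p_i-p_j)\,\omega ,
\]
where $\mathrm d$ is taken in $u$ at fixed $k$ and the one-form $\omega$ does not depend on $k,i,j$. Therefore
\[
\mathrm d(p_i-p_j)\wedge\omega=-(p_i-p_j)\,\mathrm d\omega .
\]
Let $p_i$ and $p_j$ be the two branches meeting at $\pi\in Z$. Multiply by $F_p(p_i)$ and let $k$ tend to $k(\pi)$. We find that $\omega$ is proportional to the functional $w\mapsto w(\pi)$. Two points with different $p$ give independent functionals, so $\omega=0$.

Near $\pi$ the function $(Q(p_i)-Q(p_j))^2$ is now holomorphic in $k$ and independent of $u$. It vanishes at $k=k(\pi)$, and this point moves, because $\partial k(\pi)/\partial u_{N0}=1/F_k(\pi)$. So it vanishes identically. Thus $Q(p_i)$ has no finite branch points and is a polynomial in $k$. Since $F$ is irreducible, $Q=\beta(k)$.
\end{proof}

The next lemma is a monodromy argument of the kind used for the uniform position theorem \cite{ACGH}.

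\begin{lem}\label{l4}
Let $K\subset W$ be a subspace depending rationally on $u$, and let $K_Z$ be its image in $\C^Z$. If, for $u$ in an open set, $K_Z$ is stable under multiplication by some nonconstant function, then it is stable under multiplication by $p$.
\end{lem}

\begin{proof}
The functions which multiply $K_Z$ into itself form a unital subalgebra of $\C^Z$. They are therefore the functions constant on the blocks of a partition of $Z$, which by hypothesis has at least two blocks.

Let $X$ be the variety of triples $(u,\pi_1,\pi_2)$ with $\pi_1,\pi_2\in Z$ and $p(\pi_1)\neq p(\pi_2)$. For fixed $\pi_1,\pi_2$, the four conditions $F=F_p=0$ are independent linear conditions on $\C p^N\oplus W$, because this space contains $1,p,p^2,p^3$. So $X$ is open in a projective bundle over an irreducible base. It is irreducible, of dimension $\dim W$.

The condition that $\pi_1$ and $\pi_2$ lie in the same block is constructible on $X$. For generic $u$ it thus holds for all such pairs or for none. In the first case there would be only one block, since $p$ takes at least two values. Hence $p$ is constant on each block.
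\end{proof}

\begin{pro}\label{p4}
If a nontrivial local deformation exists, one of the following holds.
\begin{itemize}
\item[(a)] $\delta=1$, and $L_1$ has either a single hole or exactly the holes $j=0,\dots,c-1$ for some $c\geq0$.
\item[(b)] $d$ is in the list \eqref{spor}, or is one of $(1,0,2)$, $(1,0,3)$, $(1,1,3)$, $(0,1,0,2)$.
\end{itemize}
\end{pro}

\begin{proof}
By \eqref{weak} the image $W_Z$ of $W$ is stable under $v$, which is not constant by Lemma \ref{l3}. By Lemma \ref{l4} it is stable under all functions of $p$. It contains $k^jp^m$ for $j\leq\delta$, we have $p\neq0$ on $Z$, and a line $p=\mathrm{const}$ meets the curve in at most $\delta$ points. Hence $W_Z=\C^Z$, that is,
\begin{equation}\label{onto}
W+(F,F_p)=\C[p,k].
\end{equation}
Counting dimensions with \eqref{ker} gives
\begin{equation}\label{count}
|Z|=2\sum_{n=1}^{N-1}\bar d_n\leq N-1+\sum_{n=1}^Nd_n-\max(0,\mu+1).
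\end{equation}

We claim that also
\begin{equation}\label{hull}
\bar d_n\leq1\qquad(n\leq N-2).
\end{equation}
Suppose $\bar d_n>1$. For $f\in\C((1/k))[p]$ let $\ell(f)$ be the coefficient of $k^{-1}$ in
\[
\sum_if(p_i)\,p_i^{N-2-n}/F_p(p_i)^2 .
\]
The sum $\sum_iq(p_i)/F_p(p_i)$ is the coefficient of $p^{N-1}$ in the remainder of $q$ modulo $F$. So $\ell$ vanishes on the ideal $(F,F_p)$ of $\C[p,k]$, and $\ell(k^{-1}p^{n+1}F_p)=1$. For $f\in\C[[1/k]]\,W$, each term of the sum defining $\ell$ has degree at most $-\bar d_n<-1$, by \eqref{tan} and \eqref{deg}. By \eqref{onto}, $\ell$ then vanishes on $\C[p,k]+\C[[1/k]]\,W$, which is everything modulo $F$. This contradiction proves \eqref{hull}.

Let $\delta=1$. Let $\partial^c$ be the lowest power occurring in $L_1$, and let $\chi$ be the number of holes. Then $|Z|=N+m-\max(c,1)$ and $\sum d_n=m+1-\chi$. So \eqref{count} gives $\chi\leq\max(c,1)$, which is (a).

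Let $\delta\geq2$. By \eqref{hull} we have $\nu\geq N-1$, and concavity gives $\delta(N-2)/\nu\leq\bar d_{N-2}\leq1$. Hence $N\leq4$. If $N=4$, then $\bar d_n=n/2$ and $|Z|=6$, and \eqref{count} leaves $(0,1,1,2)$ and $(0,1,0,2)$. If $N=3$, then $d_n\leq n$, and there are two cases.
\begin{itemize}
\item If $d_2=2$ or $d_3=3$, then $|Z|=6$. So $\sum d_n\geq4$, and $\sum d_n\geq5$ if $d$ is nondecreasing. This leaves $(1,2,1)$, $(1,0,3)$, $(1,2,2)$, $(0,2,3)$, $(1,1,3)$ and $(1,2,3)$.
\item Otherwise $d_3=2$, $d_2\leq1$ and $|Z|=4+d_1$. This leaves $(0,1,2)$, $(1,1,2)$ and $(1,0,2)$.\qedhere
\end{itemize}
\end{proof}

The next proof uses the symmetry of a system of conservation laws with respect to the Hessian of an additional conserved density \cite{FL}.

\begin{pro}\label{p5}
There is no nontrivial regular deformation if $d\in\cS_N$, or if $d$ is one of $(1,0,2)$, $(1,0,3)$, $(1,1,3)$, $(0,1,0,2)$.
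\end{pro}

\begin{proof}
Suppose there is one. Then $\cV W\subset W$, and $v$ is not constant. Let $\rho_a$ be constant linear combinations of coefficients of the series $p_i$. By \eqref{V2}, $\mathrm d\rho_a\circ\cV=\mathrm d\sigma_a$ for some functions $\sigma_a$. If $\Phi(\rho)=0$ identically in $u$, then $\sum\Phi_a\,\mathrm d\sigma_a=0$, and so $\sum\Phi_{ab}\,\mathrm d\rho_b\wedge\mathrm d\sigma_a=0$. This says that $\cV$ is symmetric for the form
\[
H:=\sum\Phi_{ab}\,\mathrm d\rho_a\,\mathrm d\rho_b ,
\]
so that $K:=\ker H$ is stable under $\cV$.

In each case below, $K$ is rational in $u$ and contains $1$ and the vectors \eqref{ker}. By Lemma \ref{l4}, $K$ must then contain every $w\in W$ which agrees on $Z$ with a polynomial in $p$. In particular it must contain $u$, which equals $p^N$ on $Z$.

\begin{itemize}
\item $(1,0,2)$. Here $p_1=ak+u_{10}+f+O(1/k)$ and $p_2\sim bk^{1/2}$, with $a=u_{11}$, $f=u_{32}/u_{11}^2$ and $b^2=-u_{32}/u_{11}$. Also $u_1=\sum p_i$. Take $\Phi=f+b^2/a$. Then $H=2a\,(\mathrm d(b/a))^2$ and $K=\ker\mathrm d(u_{32}/u_{11}^3)$.

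\item $(1,0,3)$ and $(1,1,3)$. Here $p_i\sim c_ik$ with $c_i^3=u_{11}c_i^2+u_{33}$. Take $\Phi=c_1c_2+c_1c_3+c_2c_3$. On this quadratic cone $H$ degenerates only along the generators, so $K=\ker\mathrm d(u_{33}/u_{11}^3)$.

\item $(0,1,0,2)$. The leading terms of the branches are $\pm ak^{1/2}$ and $\pm bk^{1/2}$, with $a^2+b^2=u_{21}$ and $a^2b^2=-u_{42}$. The constant term of the first branch is $f=u_{10}a^2/(2a^2-2b^2)$. The Hessian of this function of $(u_{10},a,b)$ has rank two, with radial kernel. So $K=\ker\mathrm d(u_{10}^2/u_{21})\cap\ker\mathrm d(u_{42}/u_{21}^2)$.
\end{itemize}
In these cases $u\notin K$, since the displayed ratios change when all the potentials are multiplied by a common factor. This is a contradiction.

Finally let $d\in\cS_N$, with hole $(1,j)$, and put $r:=m-j$, so that $2\leq r<m$. The constant terms $b_1,\dots,b_m$ of the bounded branches are the roots of the symbol of $L_1$. They range over an open subset of the cone $\Phi=0$, where $\Phi$ is the elementary symmetric polynomial of degree $r$. The form $H$ is symmetric in the roots, hence rational in $u$. Its kernel contains $1$, and contains $E$ by homogeneity; also $\mu<0$.

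As $\delta=1$, the function $p$ separates the points of $Z$. Hence $K=W$ and $H=0$. The cone then contains a hyperplane, so $\Phi$ has a linear factor. Since $\Phi$ has degree one in each variable, either two variables never occur in the same monomial, or one variable occurs in every monomial. Both are false for $2\leq r<m$.
\end{proof}

For $\delta=1$ we write $F=F_0(p)-kF_1(p)$ and $\kappa:=F_0/F_1$. The remaining obstruction is a dispersive one.

\begin{pro}\label{p6}
If $d=(0^a,1^b,0^c)$ with $c\geq3$, every local deformation is trivial.
\end{pro}

\begin{proof}
By Propositions \ref{p1} and \ref{p3} we may assume that $A$ is regular and that $A_-=C+O(1/k)$, with $C=\sum c_r\partial^r$. The operator $\Lambda=L_-|_{k=\infty}=u_{\nu1}^{-1}L_1$ is right divisible by $\partial^3$, and so is $\partial_t\Lambda$. By \eqref{split} the same holds for $\Lambda C$. The coefficients of $\partial^0,\partial^1,\partial^2$ in $\Lambda C$ show successively that $\Lambda$ annihilates $c_0,c_1,c_2$ and that each of them is constant. Indeed, applying $\Lambda$ to a nonconstant local function raises its jet order by $m$.

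At constant jets consider $\hat Q(p):=Q(p,\kappa(p))$. It is bounded at the roots of $F_1$, so it is a polynomial, and it is congruent to the symbol of $C$ modulo $F_1$. Hence its coefficient of $p^2$ is the constant $c_2$. By \eqref{pp}, as $p\to\infty$,
\[
\hat Q=\sum_{j\geq2}\gamma_j\,\kappa^{j/\nu}+O(p),\qquad\gamma_j\in\C .
\]
The coefficient of $p^2$ in $\kappa^{j/\nu}$ is homogeneous of degree $-j/\nu$ in $F_1$. It is not identically zero, since for $F_0=(p+1)^N$ and $F_1=p^m$ it equals $\binom{Nj/\nu}{j-2}$. Therefore all $\gamma_j$ vanish. As $\sigma_0$ permutes $p_1,\dots,p_\nu$ cyclically, $[A]=0$, and $A$ is trivial by Proposition \ref{p2}.
\end{proof}

The four extra vectors of Proposition \ref{p4}(b) are not exceptional, so by Propositions \ref{p3} and \ref{p5} they carry no nontrivial local deformation. In case (a) of Proposition \ref{p4}, the vectors not excluded by Proposition \ref{p6} are exactly \eqref{R} and \eqref{S}. With Proposition \ref{p5} this proves

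\begin{teo}\label{t1}
Let $N\geq3$ and $d\neq0$. If \eqref{esp} has a nontrivial local deformation, then $d\in\cR_N\cup\cS_N$. If it has a nontrivial regular deformation, then $d\in\cR_N$.
\end{teo}

\section{Hierarchies of local deformations}

We now realize every element of $\Gamma$ for the degrees allowed by Theorem \ref{t1}. We shall use the trace of the zero-curvature equation in the following form. Let $\Lambda$ be monic of order $r$, and let $\tau$ be the trace of the matrix formed by the remainders of $A,\partial A,\dots,\partial^{r-1}A$ modulo $\Lambda$. Then the coefficient of $\partial^{r-1}$ in the remainder of $\Lambda A$ is $D\tau$. Adding a function $\beta$ to $A$ adds $r\beta$ to $\tau$.

Consider first $\delta=1$. Following \cite{Kr95}, introduce the pseudodifferential operators
\[
R:=(L_1^{-1}L_0)^{j/\nu},\qquad\tilde R:=L_1RL_1^{-1}=L_0RL_0^{-1},\qquad j\geq2 .
\]
Subscripts will indicate the powers of $\partial$ retained. For $a=0,1$ the operator
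\[
L_aR_{\geq0}-\tilde R_{\geq0}L_a=\tilde R_{<0}L_a-L_aR_{<0}
\]
has lower order than $L_a$. Hence $JR_{\geq0}=LR_{\geq0}-\tilde R_{\geq0}L$ can leave $W$ only at the holes. We correct this by adding a term $\alpha\partial+\beta$ independent of $k$, and reduce the result modulo $L$.

\begin{itemize}
\item $(0^a,1^b,0^c)$ with $c=0,1,2$. Take $A=R_{\geq c}$, as in \cite{KO}. Then $JA=LA-BL$ with $B$ independent of $k$. The operator $L_1A-BL_1$ is right divisible by $\partial^c$, as required.

\item $(0^a,1,0,1^b)$. The hole is at $\partial^{m-1}$. Take $A=R_{\geq0}-\tau/m$, where $\tau$ is the trace for $R_{\geq0}$ and $\Lambda=u_{\nu1}^{-1}L_1$.

\item $d\in\cS_N$. Let the hole be at $\partial^i$ and put $r:=m-i\geq2$. Write \eqref{G} as $G'\alpha+G''\beta$, with scalar operators $G'$ and $G''$ of orders $r+1$ and $r$. It suffices to show that $G'Y'+G''Y''=1$ for some differential operators $Y',Y''$. Such operators exist, with coefficients rational in the jets, if the differential resultant of the adjoints of $G'$ and $G''$ is not identically zero.

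To check this, set $w_{1m}=1$, $w_{1,m-1}=\exp x$, and the other coefficients equal to zero. A common solution $\phi$ of the two adjoint equations makes both
\[
\binom mi\phi_x-\binom{m-1}i\phi\exp x\qquad\mbox{and}\qquad\binom m{i-1}\phi_x-\binom{m-1}{i-1}\phi\exp x
\]
polynomials in $x$. The two combinations are independent, since the ratios of their binomial coefficients are $r/m$ and $(r+1)/m$. So $\phi_x$ and $\phi\exp x$ are polynomials, and $\phi=0$. Thus the resultant is nonzero.
\end{itemize}
In each case $A_-=O(1)$. Evaluating $R_{\geq0}$ at constant jets shows that $g_1=k^{j/\nu}$. Since $\sigma_0$ permutes $p_1,\dots,p_\nu$ cyclically, these principal parts span $\Gamma$.

\vspace{0.3cm}
\noindent{\bf Example} For $j=2$ and $d=(0^a,1^b,0^c)$ with $c\leq2$, a nontrivial deformation is
\[
\partial_t\psi=u_{\nu1}^{-2/\nu}\,\psi_{xx}.
\]
For $N=5$ this covers, among others, $(1,1,1,0,0)$, $(0,1,1,1,0)$ and $(1,1,1,1,1)$, none of which is in the list of \cite{KMM}.

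\vspace{0.3cm}
For the degrees \eqref{spor} we use a dispersive form of the Lenard scheme of \cite{KM,KKMM}. Here $m\leq1$. If $m=1$, we write $L_-=\partial-P_N$ and $g_N=g_-$.

The remainder of $\partial^r$ modulo $\partial-P_i$ is $(D+P_i)^r1$. The determinant of these $N^2$ series has the same leading term as the Vandermonde determinant of the $p_i$. For $N=4$ this is clear, because all $s_i=1/2$. For $N=3$ the derivatives contribute $\det(1,P_i,DP_i)$, whose degree is at most $s_1+s_2<2s_1+s_2$.

Given a tuple $g$ representing an element of $\Gamma$, there is thus a unique operator $R$ of order less than $N$ with remainders $g_1,\dots,g_N$. By the $\sigma_0$-symmetry its coefficients lie in $\cP((1/k))$. All the remainders of $LR$ vanish, because $Dg_i=0$. So $R$ solves the Lenard relation $JR=0$. Write
\[
R=A+\sum_{j\geq1}k^{-j}C_j,
\]
with $A$ polynomial in $k$. Then $JA=-\sum k^{-j}JC_j$. Hence $A$ is a deformation provided that, for every $C$ independent of $k$ and of order less than $N$, the coefficient of $\partial^{N-n}$ in $JC$ has degree at most $d_n+1$.

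\begin{itemize}
\item $(0,1,1,2)$. Give $k$ weight $1$ and $\partial$ weight $1/2$. Then $[L,C]$ has weight at most $3$, and division by $L$ does not raise the weight. The degree in question is at most $1+\lfloor n/2\rfloor=d_n+1$.

\item $(0,1,2)$, $(1,1,2)$, $(1,2,1)$, $(1,2,2)$, $(1,2,3)$. The coefficient of $\partial^{3-n}$ in $[L,C]$ is linear in the $u_i$ with $i\leq n+1$ and their derivatives. Division by $L$ adds terms of the same kind and terms bilinear in $u_1$ and $u_n$. The degree is therefore at most $\max(\max_{i\leq n+1}d_i,\ d_1+d_n)$, which does not exceed $d_n+1$ in these five cases.

\item $(0,2,3)$. The same estimate shows that $JA$ has degrees at most $(1,2,3)$. Let $\tau_1$ be the coefficient of $k$ in the trace $\tau$ for $A$ and $\Lambda=L$. Replacing $A$ by $A-k\tau_1/3$ removes the term in $k\partial^2$ and preserves the other bounds.
\end{itemize}
In all these cases $(N-2)s_1\leq1$. The discarded part of $R$ thus contributes $O(k^{-1+(N-1)s_i})=O(k^{s_i})$ to $Q_i$ for $i\leq\nu$, and $O(1/k)$ to $A_-$. Hence $[A]$ is the class of $g$.

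\begin{teo}\label{t2}
Let $N\geq3$ and $d\in\cR_N\cup\cS_N$. The principal part defines an isomorphism from the space of local deformations modulo trivial ones onto the infinite-dimensional space $\Gamma$. Every class has a representative which is polynomial in the derivatives if $d\in\cR_N$, and rational in them if $d\in\cS_N$. The coefficients of the series $P_i$ are conserved densities of all the flows, and the commutator of any two flows is a trivial deformation.
\end{teo}

\begin{proof}
Injectivity is Proposition \ref{p2}. Surjectivity and the form of the representatives have just been proved, and the conservation laws are \eqref{split}. If $A$ and $B$ generate $\partial_t$ and $\partial_s$, then $[\partial_t,\partial_s]$ is generated by $\partial_tB-\partial_sA+[B,A]$ modulo $L$. By \eqref{split} the remainders of this operator are
\[
\partial_tQ_i^B-\partial_sQ_i^A\qquad\mbox{and}\qquad\partial_tB_--\partial_sA_-+[B_-,A_-]\quad\mbox{mod }L_- .
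\]
By Proposition \ref{p1} they are $O(k^{s_i})$ and $O(1)$. So the commutator has zero principal part and is trivial.
\end{proof}

Theorems \ref{t1} and \ref{t2} together give the classification announced in the Introduction. It is compared with that of \cite{KMM} in the following table.

\begin{center}
{\bf Table 1:} Number of admissible sets of degrees $d\neq0$.

\vspace{3mm}
\begin{tabular}{|l|c|c|c|}
\hline
 & $N=3$ & $N=4$ & $N\geq5$\\ \hline
Sufficient condition of \cite{KMM} & $12$ & $8$ & $7$\\ \hline
Regular deformations (exact) & $13$ & $12$ & $4N-5$\\ \hline
Local deformations (exact) & $13$ & $13$ & $(N^2+3N-4)/2$\\ \hline
\end{tabular}
\end{center}

We end with the consequences for the curves \eqref{curve}. For $d\in\cR_N$, every nonzero class in $\Gamma$ yields a consistent system \eqref{hyd}, and by Proposition \ref{p2} its flux is not of the form $\alpha p+\beta(k)$. For $d\in\cS_N$ the hierarchy exists, but by Proposition \ref{p5} none of its nontrivial members is regular at constant potentials.

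For $d=(0^a,1^b,0^c)$ with $c\geq3$, the fluxes $Q=(\kappa^{j/\nu})_{\geq1}$ define genus-zero Whitham flows \cite{Kr94,SB}. They preserve the degrees: they are the limits of the flows generated by $R_{\geq1}$, which can leave $W$ only at the holes, and $F_{1,p}Q_x-Q_pF_{1,x}$ is divisible by $p^c$. By Proposition \ref{p6}, no local deformation of the spectral problem with these degrees has one of them as its limit.

\end{document}
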